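# A Short Classification of the Schmüdgen–Schüler Calculi on $SL_q(2)$ and $SL_q(3)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Schmüdgen and Schüler that their Ansatz yields exactly four three-dimensional left-covariant calculi on $SL_q(2)$. The proof holds for all $q\ne0,\pm1$. It identifies the four calculi with the ordered pairs of roots of one quadratic polynomial. By an independent argument, without computer algebra, we recover their two distinguished calculi on $SL_q(3)$.

**MSC (2020):** 17B37, 46L87, 58B32.

## 0. Introduction

The study of left-covariant differential calculi began with Woronowicz' 3D-calculus [11] and his general theory [12]. Schmüdgen and Schüler [8] looked for further calculi of classical dimension whose quantum Lie algebras vanish on the quantum trace. Theorem 1 of [8] states that a natural Ansatz gives exactly four of them on $SL_q(2)$.

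The proof in [8] determines three unknown constants by several chains of congruences. It then constructs the calculi by computing coproducts, applying a coideal criterion, and testing the functionals on the generators of the right ideals. Heckenberger [3] later listed all unital right coideals of dimension at most four in a dual Hopf algebra of $SL_q(2)$. That more general classification involves 63 families in dimension four and excludes roots of unity.

The idea of the present proof is as follows. The Ansatz forces the right ideal to be graded, and a graded right ideal with the required normalization contains $b^2$, $bc$ and $c^2$. Modulo these elements, a function on $SL_q(2)$ is a triple of Laurent polynomials, and the functionals of the Ansatz become evaluations. Existence and completeness then reduce to one condition: two numbers $\gamma_0,\gamma_2$ must be roots of $(t-1)(t-q^{-2})$. This polynomial and the resulting functionals already occur in [8]. What is new is the route to them.

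Section 1 recalls the general theory. Section 2 proves the main theorem, using only the first paragraph of Section 1. Sections 3 and 4 treat the higher order calculi on $SL_q(3)$. There a commutator formula and a dimension count replace the 36 symmetric elements and the machine-checked Gröbner basis of [8]. Two closing remarks correct statements of [8] about higher order calculi.

The tools for the second part are known. The duality in Lemma 1 is attributed to Schüler in [3, Section 2]; see [1] for a recent generalization. Lemma 2 is a form of Priddy's duality for PBW algebras [6]. Lemma 3 borrows the idea of the quantum shuffle embedding [7]. Other calculi of classical dimension built from root vectors appear in [9] and [5].

In all that follows, $q\in\mathbb C\setminus\{0,\pm1\}$, a square root $q^{1/2}$ is fixed, and $\lambda=q-q^{-1}$. Let $(a_{ij})$ be the Cartan matrix of $sl_N$. The algebra $\mathcal U=\mathcal U_q(sl_N)$ is generated by $e_i,f_i$ and commuting invertible elements $k_i$, subject to the quantum Serre relations and
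$$k_ie_j=q^{a_{ij}/2}e_jk_i,\qquad k_if_j=q^{-a_{ij}/2}f_jk_i,\qquad [e_i,f_j]=\delta_{ij}\lambda^{-1}(k_i^2-k_i^{-2}).$$
The $k_i$ are group-like, and $\Delta y=k_i\otimes y+y\otimes k_i^{-1}$ for $y=e_i,f_i$. In the pairing with $SL_q(N)$, the only nonzero values of $e_i,f_i$ on the matrix entries are $e_i(u^i_{i+1})=f_i(u^{i+1}_i)=1$. The matrix $(k_i(u^r_s))$ is diagonal, with $q^{1/2},q^{-1/2}$ in places $i,i+1$ and $1$ elsewhere.

## 1. Left-covariant calculi on Hopf algebras

Let $\mathcal A$ be a Hopf algebra with counit $\varepsilon$ and antipode $\kappa$. For a left-covariant first order differential calculus (FODC) $(\Gamma,\mathrm d)$, put $\omega(x)=\kappa(x_{(1)})\mathrm dx_{(2)}$. By [12], the assignment $\Gamma\mapsto\mathcal R=\ker\varepsilon\cap\ker\omega$ is a bijection from isomorphism classes of such calculi to right ideals of $\mathcal A$ contained in $\ker\varepsilon$. The map $\omega$ identifies $\ker\varepsilon/\mathcal R$ with the space $\Gamma_{inv}$ of left-invariant forms. The *quantum Lie algebra* $\mathcal X$ is the space of functionals vanishing on $\mathcal R+\mathbb C1$. For finite dual bases $(Y_i)$ of $\mathcal X$ and $(\omega_i)$ of $\Gamma_{inv}$,
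$$\mathrm dx=\sum_i(Y_i*x)\,\omega_i,\qquad\text{where } Y*x=x_{(1)}Y(x_{(2)}).$$

The universal higher order calculus of $\Gamma$ is $\mathcal A\otimes\Lambda$ as a left module. Here $\Lambda$ is the tensor algebra of $\Gamma_{inv}$ modulo the elements
$$\mathcal S(x)=\sum_{i,j}(Y_iY_j)(x)\,\omega_i\otimes\omega_j,\qquad x\in\mathcal R,$$
and $\mathrm d\omega(x)=-\omega(x_{(1)})\wedge\omega(x_{(2)})$; see [4, Section 14.3]. We write $\mathrm m$ for multiplication.

**Lemma 1.** *The dual space of $\Lambda^2$ is $\mathcal N=\{T\in\mathcal X\otimes\mathcal X:\ \mathrm mT\in\mathcal X\text{ as a functional}\}$.*

**Proof.** We have $\langle T,\mathcal S(x)\rangle=(\mathrm mT)(x)$ and $(\mathrm mT)(1)=0$. So $T$ annihilates $\mathcal S(\mathcal R)$ exactly when $\mathrm mT\in\mathcal X$. ∎

Now let $\mathcal A=SL_q(N)$, and let the basis $Y_1,\dots,Y_n$ of $\mathcal X$ be given by elements of $\mathcal U$. A product or tensor product of the $Y_i$ is *ordered* if its indices are weakly increasing.

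**Lemma 2.** *Assume that*

*(a) for $i>j$, one has $Y_iY_j\in\mathcal X+\mathrm{Lin}\{Y_rY_s:r<i\}$ in $\mathcal U$;*

*(b) the ordered products of length at most 2 are linearly independent as functionals;*

*(c) the ordered products of length at most 3 are linearly independent in $\mathcal U$.*

*Then the products of the $\omega_i$ with strictly decreasing indices form a basis of $\Lambda$.*

**Proof.** By (a) and induction on $i$, there are tensors
$$T_{ij}=Y_i\otimes Y_j-\sum_{r<i,\ r\le s}\sigma_{ij}^{rs}\,Y_r\otimes Y_s\qquad(i>j)$$
such that $\mathrm mT_{ij}=\sum_lC^l_{ij}Y_l$ in $\mathcal U$. They span a complement to the span of the ordered tensors, so by (b) they are a basis of $\mathcal N$. By Lemma 1, the defining relations of $\Lambda$ and its differential are
$$\omega_r\wedge\omega_s=-\sum_{i>j,\ i>r}\sigma^{rs}_{ij}\,\omega_i\wedge\omega_j\quad(r\le s),\qquad \mathrm d\omega_l=-\sum_{i>j}C^l_{ij}\,\omega_i\wedge\omega_j.\tag{1.1}$$

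Each relation replaces a word by lexicographically larger words, so the decreasing words span $\Lambda$. By the diamond lemma [2], the irreducible words for such a quadratic rewriting system are independent as soon as those of length 3 are. It therefore suffices to show that $\dim\Lambda^3\ge\binom n3$.

The dual of $\Lambda^3$ is $(\mathcal N\otimes\mathcal X)\cap(\mathcal X\otimes\mathcal N)$. Multiplication in $\mathcal U$ maps $\mathcal N\otimes\mathcal X+\mathcal X\otimes\mathcal N$ into the span of the ordered products of length at most 2. By (c), this sum meets the span of the ordered cubic tensors only in zero. Hence
$$\dim\Lambda^3\ \ge\ 2n\binom n2-\Big(n^3-\binom{n+2}3\Big)=\binom n3.\qquad∎$$

## 2. The four calculi on $SL_q(2)$

The algebra $\mathcal A=SL_q(2)$ has generators $a=u^1_1$, $b=u^1_2$, $c=u^2_1$, $d=u^2_2$ and relations
$$ab=qba,\quad ac=qca,\quad bd=qdb,\quad cd=qdc,\quad bc=cb,\quad ad-qbc=da-q^{-1}bc=1.$$
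Following [8], we consider left-covariant calculi
$$\mathrm dx=\sum_{i=0}^2(X_i*x)\,\omega_i\tag{2.1}$$
with left-invariant forms $\omega_i$, where
$$X_1(a)=X_0(b)=X_2(c)=1,\quad\text{all other values of the $X_i$ on $a,b,c$ are }0,\tag{2.2}$$
$$X_i(1)=X_i(q^{-2}a+q^{-4}d)=0\qquad(i=0,1,2).\tag{2.3}$$
The Ansatz is that, for some Laurent polynomials $p_{11},p_{12},p_0,p_2$,
$$X_1=ef\,p_{11}(k)+p_{12}(k),\qquad X_0=e\,p_0(k),\qquad X_2=f\,p_2(k).\tag{2.4}$$

**Theorem 1** (Schmüdgen–Schüler). *Up to isomorphism, exactly four three-dimensional left-covariant FODC satisfy (2.1)–(2.4). They correspond to the pairs $(\gamma_0,\gamma_2)\in\{1,q^{-2}\}^2$, and their right ideals are generated by*
$$w:=a+q^{-2}d-(1+q^{-2}),\quad b^2,\quad c^2,\quad bc,\quad(a-\gamma_0)b,\quad(a-\gamma_2)c.$$

**Proof.** Put $p(t)=(t-1)(t-q^{-2})$. The relation $da=1+q^{-1}bc$ gives
$$wa=p(a)+q^{-3}bc.\tag{2.5}$$
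The right ideal $J$ generated by $b^2,bc,c^2$ is the square of the two-sided ideal $(b,c)$. Modulo $J$, the remaining relations of $\mathcal A$ are just $d=a^{-1}$, $ab=qba$ and $ac=qca$. So every $x\in\mathcal A$ has a unique expression
$$x\equiv g(a)+g_0(a)\,b+g_2(a)\,c\pmod J$$
with Laurent polynomials $g,g_0,g_2$. For $\gamma_0,\gamma_2\ne0$, consider the subspace of codimension 4
$$\mathcal R(\gamma_0,\gamma_2)=\{x:\ g(1)=g(q^{-2})=g_0(\gamma_0)=g_2(\gamma_2)=0\}.$$
It is stable under right multiplication by $a$ and $d$. Since $xb\equiv g(a)b$ and $xc\equiv g(a)c$,
$$\mathcal R(\gamma_0,\gamma_2)\text{ is a right ideal}\iff p(\gamma_0)=p(\gamma_2)=0.\tag{2.6}$$
This gives four distinct right ideals. Each is generated by $J$, $p(a)$, $(a-\gamma_0)b$ and $(a-\gamma_2)c$. By (2.5), $w$ may replace $p(a)$ in this list.

*All four occur.* The functional $Y=ek^m$ satisfies $Y(xy)=k^{m+1}(x)Y(y)+Y(x)k^{m-1}(y)$, and so does $Y=fk^m$. The powers of $k$ are characters that kill $b$ and $c$. Hence all these functionals kill $J$, and
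$$k^m(x)=g(q^{m/2}),\qquad q^{m/2}(ek^m)(x)=g_0(q^{(m+1)/2}),\qquad q^{-m/2}(fk^m)(x)=g_2(q^{(m+1)/2}).$$
Take
$$X_1=q\lambda^{-1}(\varepsilon-k^{-4}),\qquad X_0=q^{m/2}ek^m,\qquad X_2=q^{-n/2}fk^n,\qquad m,n\in\{-1,-5\}.$$
Then (2.2) holds, and the common kernel of $\varepsilon,X_0,X_1,X_2$ runs through our four right ideals. Thus the $X_i$ define calculi of the form (2.1). They kill $1$ and $w$, which is (2.3).

*There are no others.* Let $\mathcal R$ be the right ideal of a calculus as in the theorem. It is the common kernel of $\varepsilon,X_1,X_0,X_2$, and it contains $w$. Grade $\mathcal A$ by $\deg a=\deg d=0$, $\deg b=1$, $\deg c=-1$. By (2.4), these four functionals are supported in degrees $0,0,1,-1$, respectively. So $b^2,c^2\in\mathcal R$, and the graded right module $\ker\varepsilon/\mathcal R$ consists of three lines of different degrees, spanned by the classes of $a-1$, $b$ and $c$. On each line, $a$ and $d$ act as scalars.

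In particular, $\lambda bc=ad-da$ acts as zero. Therefore
$$bc\,(a-q^{-2})=q^{-2}(a-1)\,bc\in\mathcal R.$$
Multiplying (2.5) on the right by $a-q^{-2}$, we see that $(a-q^{-2})^2$ kills the class of $a-1$. A scalar with square zero is zero. So $p(a)\in\mathcal R$, and then $bc\in\mathcal R$ by (2.5).

On the other two lines we get $(a-\gamma_0)b,\ (a-\gamma_2)c\in\mathcal R$ for some scalars $\gamma_0,\gamma_2$. These are nonzero because $a$ is invertible modulo $J$. Thus $\mathcal R\supseteq\mathcal R(\gamma_0,\gamma_2)$. Both spaces have codimension 4, so they are equal, and (2.6) finishes the proof. ∎

**Remark.** Completeness used (2.4) only through the grading. The same four calculi therefore result if $X_1,X_0,X_2$ are allowed to be arbitrary functionals supported in degrees $0,1,-1$.

## 3. A family of calculi on $SL_q(3)$

Let $\mathcal A=SL_q(3)$ and $\alpha,\beta\in\mathbb C$. For $i=1,2$ put
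$$K_i=k_i^{-4},\qquad H_i=q\lambda^{-1}(1-K_i),\qquad E_i=q^{-1/2}e_ik_i^{-1},\qquad F_i=q^{1/2}f_ik_i^{-1},$$
and let
$$E=E_1E_2-\alpha E_2E_1,\qquad F=F_2F_1-\beta F_1F_2.$$
In [8], the elements $H_i,E_i,F_i,E,F$ are called $X_i,X_{i,i+1},X_{i+1,i},X_{13},X_{31}$. Let $\mathcal X$ be their span. Evaluated on $(u^r_s)$, they give the six off-diagonal matrix units, $\mathrm{diag}(1,-q^2,0)$ and $\mathrm{diag}(0,1,-q^2)$. So they are independent and kill the quantum trace $\sum q^{-2i}u^i_i$.

Let $\tau$ be the anti-automorphism of $\mathcal U$ that fixes $k_i$ and exchanges $e_i$ with $f_i$. It preserves $\Delta$ and is dual to the substitution $u^r_s\mapsto u^s_r$. It exchanges $E_i$ with $F_i$, and turns every formula for $E$ into one for $F$, with $\beta$ in place of $\alpha$.

We have $\Delta H_i=1\otimes H_i+H_i\otimes K_i$ and
$$\begin{aligned}\Delta E_i&=1\otimes E_i+E_i\otimes k_i^{-2},\\ \Delta E&=1\otimes E+E\otimes(k_1k_2)^{-2}+(q-\alpha)E_1\otimes E_2k_1^{-2}+(1-q\alpha)E_2\otimes E_1k_2^{-2}.\end{aligned}\tag{3.1}$$
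These formulas and their images under $\tau$ show that the common kernel of $\varepsilon$ and $\mathcal X$ is a right ideal. It defines an eight-dimensional FODC $\Gamma_{\alpha,\beta}$. Let $\omega_{13},\omega_{31}$ be the members of the dual basis that correspond to $E,F$.

The relations of $\mathcal U$ give the Serre relations for the $E_i$, as well as
$$E_iF_j=q^{a_{ij}}F_jE_i+\delta_{ij}H_i,\tag{3.2}$$
$$H_iY=\rho\,YH_i+q\lambda^{-1}(1-\rho)Y\quad\text{whenever }K_iY=\rho\,YK_i.\tag{3.3}$$
From these we obtain
$$\begin{aligned}D_1&:=EF_1-qF_1E=q^{-1}H_1E_2-\alpha E_2H_1=E_2\big((q-\alpha)H_1-q\big),\\ D_2&:=EF_2-qF_2E=E_1H_2-q^{-1}\alpha H_2E_1=E_1\big((1-q\alpha)H_2+q\alpha\big).\end{aligned}\tag{3.4}$$
Now $EF-q^2FE=D_2F_1-q\beta F_1D_2+qF_2D_1-\beta D_1F_2$, where
$$D_2F_1=(q^2F_1E_1+H_1)\big(1+q^{-2}(1-q\alpha)H_2\big),\qquad D_1F_2=(q^2F_2E_2+H_2)\big(q^{-2}(q-\alpha)H_1-\alpha\big).$$
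Collecting terms gives
$$\begin{aligned}EF-q^2FE={}&(1-q\alpha)(1-q\beta)\,F_1E_1H_2+(q-\alpha)(q-\beta)\,F_2E_2H_1\\&+q^2(1-\alpha\beta)(F_1E_1-F_2E_2)\\&+q^{-2}(1-q\alpha-q\beta+\alpha\beta)H_1H_2+H_1+\alpha\beta H_2.\end{aligned}\tag{3.5}$$
Both cubic terms vanish exactly when $\{\alpha,\beta\}=\{q,q^{-1}\}$. This singles out the two calculi of [8].

To cover roots of unity, we need a test for linear independence of functionals. Put $b_i=u^i_{i+1}$ and $c_i=u^{i+1}_i$. Below, *homogeneous* refers to the bidegree that counts the indices 1 and 2 separately.

**Lemma 3.** *Let $P$ run through homogeneous polynomials in $F_1,F_2$ that are linearly independent as functions on words in $c_1,c_2$. Let $Q$ run through homogeneous polynomials in $E_1,E_2$ that are linearly independent on words in $b_1,b_2$. Let $g$ run through distinct characters of the form $k_1^rk_2^s$. Then the functionals $PQg$ are linearly independent.*

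**Proof.** Let $t$, $y$, $z$ be words in the $u^i_i$, the $c_i$ and the $b_i$, respectively. The iterated coproduct expresses $(PQg)(tyz)$ as a sum over the ways of distributing the letters of $PQ$ among the factors of $tyz$. In a nonzero term, every factor of $yz$ receives a letter. So the value is zero if $PQ$ is shorter than $yz$.

If the lengths agree, each $c_i$ must receive one $F_i$, each $b_i$ one $E_i$, and $t$ nothing. The value is then zero unless $P,Q$ have the bidegrees of $y,z$. In that case, with $(m,n)$ the bidegree of $y$, it equals
$$g(t)\,(Pg)(y)\,(k_1^{-2m}k_2^{-2n}Qg)(z)=\rho\,g(t)P(y)Q(z),$$
where $\rho\ne0$ depends only on $g$ and the two bidegrees.

Given a nontrivial linear relation, choose a term of maximal length, and let $y,z$ run through the words of its two bidegrees. The distinct characters $g$ are linearly independent on the monoid of words $t$. With the hypotheses on $P$ and $Q$, this forces the coefficient of the chosen term to vanish, a contradiction. ∎

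The values needed to apply the lemma follow from (3.1):
$$(E_1E_2)(b_1b_2)=q,\qquad(E_1E_2)(b_2b_1)=q^{-1},\qquad(E_2E_1)(b_1b_2)=(E_2E_1)(b_2b_1)=1.\tag{3.6}$$

**Theorem 2.** *If $\{\alpha,\beta\}\ne\{q,q^{-1}\}$, then $\omega_{13}\wedge\omega_{31}=0$ in the universal higher order calculus of $\Gamma_{\alpha,\beta}$.*

**Proof.** By Lemma 1, we must show that the coefficient $s$ of $E\otimes F$ in any $T\in\mathcal N$ is zero. Since $\mathcal N$ is graded by the root lattice, we may assume that $T$ has weight zero. Then $\mathrm mT\in\mathrm{Lin}\{H_1,H_2\}$.

By (3.2) and (3.5), $s$ times the cubic part of (3.5) is, as a functional, a linear combination of $FE$, $F_1E_1$, $F_2E_2$ and characters. By (3.6), Lemma 3 applies to the families $\{1,F_1,F_2,F\}$ and $\{1,E_1,E_2,E\}$. As $K_i\ne\varepsilon$, the coefficients of $F_1E_1K_2$ and $F_2E_2K_1$ give
$$s(1-q\alpha)(1-q\beta)=s(q-\alpha)(q-\beta)=0.$$
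Hence $s=0$. ∎

## 4. The two distinguished calculi on $SL_q(3)$

**Theorem 3.** *Let $\{\alpha,\beta\}=\{q,q^{-1}\}$ and $q^4\ne1$. Then the universal higher order calculus of $\Gamma_{\alpha,\beta}$ satisfies $\dim\Lambda^n=\binom8n$ for all $n$. As $q\to1$, its relations and its differential become those of the ordinary calculus on $SL(3)$.*

**Proof.** We check the hypotheses of Lemma 2 for the ordered basis
$$F_2,\ F,\ F_1,\ H_1,\ H_2,\ E_1,\ E,\ E_2.$$

(a) Since $\alpha+\alpha^{-1}=q+q^{-1}$, the Serre relations and the definition of $E$ read
$$EE_1=\alpha E_1E,\qquad E_2E=\alpha EE_2,\qquad E_2E_1=\alpha^{-1}(E_1E_2-E).$$
Applying $\tau$ handles the pairs among $F_2,F,F_1$. Pairs involving an $H_i$ are covered by (3.3). The nine mixed pairs are covered by (3.2), by (3.4) and its image under $\tau$, and by (3.5). In (3.4), one moves $H_i$ to the left using (3.3).

(b) The characters $K_1^rK_2^s$ with $0\le r,s\le2$ are distinct, because their values on $u^1_1$ and $u^3_3$ are $q^{-2r}$ and $q^{2s}$. By Lemma 3 and the symmetry $\tau$, it is enough to show that
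$$1,\ E_1,\ E_2,\ E,\ E_1E_2,\ E_1E,\ E_2E,\ E_1^2,\ E_2^2,\ E^2$$
are independent on words in $b_1,b_2$. Only $E$ and $E_1E_2$ share a bidegree, and they are independent by (3.6). It remains to see that the last five do not vanish.

Put $(i,j)=(1,2)$ if $\alpha=q^{-1}$, and $(i,j)=(2,1)$ if $\alpha=q$. For $z=b_ib_j$ we have $E(z)=\pm\lambda$, and (3.1) gives
$$(E_iE)(zb_i)=E(z)\,\big(E_i(k_1k_2)^{-2}\big)(b_i)\ne0,\qquad(E_jE)(b_jz)=(k_j^{-2}E)(z)\ne0.$$
Next let $(Y,v,g)$ be $(E_l,b_l,k_l^{-2})$ with $l=1,2$, or $(E,z,(k_1k_2)^{-2})$. Then $gY=q^{-2}Yg$, so
$$Y^2(vv)=Y(v)\,(gY+Yg)(v)=(1+q^{-2})\,Y(v)\,(Yg)(v)\ne0.$$

(c) We use the PBW theorem for $\mathcal U$ [13]. Let $\mathcal U^+$ and $\mathcal U^-$ be generated by the $e_i$ and the $f_i$. The theorem says that multiplication
$$\mathcal U^-\otimes\mathbb C[k_1^{\pm1},k_2^{\pm1}]\otimes\mathcal U^+\to\mathcal U$$
is bijective, and that the monomials $e_1^r(e_1e_2-\alpha e_2e_1)^se_2^t$ form a basis of $\mathcal U^+$. Both values $\alpha=q^{\pm1}$ are allowed, since the Serre relations depend only on $q+q^{-1}$. Applying $\tau$ gives the corresponding bases of $\mathcal U^-$. We have $E=q^{-1/2}(e_1e_2-\alpha e_2e_1)(k_1k_2)^{-1}$, and $H_1,H_2$ are algebraically independent. So all ordered products are independent in $\mathcal U$.

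Lemma 2 now gives the dimensions. The coefficients of the relations in (a) are Laurent polynomials in $q$, and at $q=1$ they give $T_{ij}=Y_i\otimes Y_j-Y_j\otimes Y_i$. Evaluation on $(u^r_s)$ shows that the $C^l_{ij}$ tend to the structure constants of $sl_3$. Thus (1.1) tends to the exterior algebra relations and the classical Maurer–Cartan equations.

Finally, write $\Delta Y_j=1\otimes Y_j+\sum_iY_i\otimes f^i_j$, so that $\omega_ix=\sum_j(f^i_j*x)\omega_j$ by [12]. The coproducts in Section 3 show that $f^i_j(u^r_s)\to\delta_{ij}\delta_{rs}$. Hence functions and forms commute in the limit. ∎

**Remark 1.** The condition $q^4\ne1$ is not stated in [8], but it is necessary. If $q^2=-1$, then $\Delta E_1^2=1\otimes E_1^2+E_1^2\otimes K_1$. Since $E_1^2$ kills $1$ and all $u^r_s$, it is the zero functional. So $\mathcal N$ contains $E_1\otimes E_1$ in addition to the 28 tensors $T_{ij}$, and $\dim\Lambda^2\ge29$.

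**Remark 2.** For a calculus of Theorem 1, let $\nu$ be the number of $\gamma_0,\gamma_2$ that equal $q^{-2}$. Relation (3.2) for $sl_2$ gives
$$X_0X_2-q^{4\nu+2}X_2X_0=q^{2\nu}X_1(1-q^{-1}\lambda X_1)^\nu,$$
in agreement with the commutation rules in [8]. The case $\nu=0$ is the 3D-calculus. For $\nu=2$ and $q^{12}\ne1$, the character $k^{-12}$ differs from $\varepsilon,k^{-4},k^{-8}$, and the argument of Theorem 2 gives $\omega_0\wedge\omega_2=0$.

Lemma 3 of [8] (arXiv version) asserts the same vanishing for $\nu=1$. In that case, however, the displayed relation is quadratic. It gives an element of $\mathcal N$ with coefficient 1 at $X_0\otimes X_2$, so $\omega_0\wedge\omega_2\ne0$ by Lemma 1. This does not affect Theorem 1. For further results on universal higher order calculi on $SL_q(2)$, see [3] and [10].
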